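# The exact cost of quantum term rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is the number of rewrite steps a sound cost model for programs with quantum control? We answer this for the quantum term rewrite systems (QTRS) of Chardonnet, Hainry, Péchoux and Vinet.

With Clifford+T amplitudes, well-typed polynomial-time systems compute exactly the isometries with GapP entries, and they decide exactly the class postBQP_FP. In particular, they solve graph isomorphism and invert one-way permutations. This happens even in the fragment that was stated to characterise FBQP.

We then identify the responsible resource. If output shapes are efficiently computable, a system that runs for $T$ steps and erases $k$ bits of branching information compiles exactly to a circuit of size $2^{k/2}\mathrm{poly}(n+T)$, with no restriction on recursion. The factor $2^{k/2}$ is optimal relative to oracles. The case $k=0$ gives a characterisation of quantum polynomial time with general recursion.

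## 1. Introduction

For classical orthogonal rewriting, polynomially many steps can be simulated in polynomial time [3, 4]. This invariance theorem is what makes a bound on reduction length a complexity certificate. QTRS were introduced in [1] to bring such certificates to quantum programs. All terms of a superposition are rewritten in parallel, and a type system forces every function to be an isometry.

### Previous results

The paper [1] bounds circuit size in terms of reduction length for a fragment with restricted recursion. It states that the polynomial-time part of this fragment, which we call $\mathcal F$, characterises FBQP. A related result for a fragment of a higher-order language is in [2].

The compilers of [5, 6] give polynomial-size circuits for well-founded programs with at most one recursive call per branch. Zhang and Ying [7] allow general recursion, but bound depth rather than size. Yuan, Villanyi and Carbin [8] require branches to be synchronised.

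In the other direction, Maymin [9] showed that a calculus of superpositions without a unitarity constraint solves SAT. To my knowledge, the power of well-typed systems had not been determined.

### New results

Put $\omega=e^{i\pi/4}$. The ring $\mathbb Z[\omega,\frac12]$ is the ring of Clifford+T amplitudes. Call a family of $2^{m(n)}\times2^n$ matrices $V_n$ a *GapP family* if

$$\langle y|V_n|x\rangle=2^{-p(n)}\sum_{r=0}^3g_r(x,y)\,\omega^r$$

for a polynomial $p$ and functions $g_r\in\mathrm{GapP}$. Register lengths such as $m(n)$ are polynomially bounded and computable in time polynomial in $n$.

The class postBQP_FP is bounded-error quantum polynomial time, over Hadamard and Toffoli gates, with postselection on an event whose probability is exactly $f(x)/2^{\mathrm{poly}(|x|)}$ for some positive $f\in\mathrm{FP}$. Morimae and Nishimura [10] defined it and proved

$$\mathrm{WPP}\subseteq\mathrm{postBQP}_{\mathrm{FP}}\subseteq\mathrm{AWPP}.$$

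They also proved that the probability can be taken to be $2^{-q(|x|)}$ for a polynomial $q$.

**Theorem 1 (exact power).** Consider QTRS with amplitudes in $\mathbb Z[\omega,\frac12]$.

1. A family of isometries is computed by a QTRS in polynomial time, up to extra output qubits in state $|0\rangle$, if and only if it is a GapP family.
2. The languages decided by QTRS in polynomial time are exactly those of postBQP_FP.

In both parts, the system can be taken in $\mathcal F$.

Thus typing imposes no computational restriction beyond the overall map being an isometry.

**Corollary 2.**

1. Systems in $\mathcal F$ decide every language of SPP without error, including UP and graph isomorphism. They invert every length-preserving polynomial-time permutation.
2. The FBQP characterisation of [1, §3.3], as printed, implies $\mathrm{SPP}\subseteq\mathrm{BQP}$.
3. Suppose a compiler takes $R\in\mathcal F$, an input length $n$ and a step bound $T$, and in time $\mathrm{poly}(|R|+n+T)$ produces a circuit that reproduces the output with fidelity $2/3$. Then $\mathrm{NP}\subseteq\mathrm{BQP}$.

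The gap in [1] is specific. Its definition of $\mathcal F$ allows sums of function calls, but its compilation proof has no case for them.

The next theorem gives the cost of that case and removes the restrictions on recursion. *Erasure*, defined in Section 2, is a syntactic count of the branching bits that cannot be read back from a result.

**Theorem 3 (compilation).** Let $R$ be a QTRS with computable shapes. Suppose that on $n$ qubits it computes $V$ in $T$ steps, and that every path has erasure at most $k$. Then the map $|0\cdots0\rangle|\psi\rangle\mapsto|0\cdots0\rangle V|\psi\rangle$ is implemented exactly by a circuit of

$$2^{k/2}\,\mathrm{poly}(n+T)$$

one- and two-qubit gates. An $\varepsilon$-approximation over a fixed universal gate set can be constructed in time $2^{k/2}\mathrm{poly}(n+T+\log\frac1\varepsilon)$.

**Corollary 4 (invariance with general recursion).** Let $R$ be an erasure-free, structure-preserving QTRS in which all paths from every call $f(\bar v)$ have length polynomial in $|\bar v|$. Then $R$ compiles to uniform polynomial-size circuits. Conversely, such systems simulate all uniform polynomial-size circuits over a universal gate set.

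The hypothesis on paths is what the additive polynomial interpretations of [1, §4.4] certify. Mutual recursion, nested calls, and different recursive calls in different branches are all allowed.

**Theorem 5 (sharpness).**

1. With an oracle gate, and shapes computable without the oracle, the circuit of Theorem 3 makes $O(2^{k/2}T)$ queries. There is a fixed polynomial-time system with erasure $n+2$ whose simulation requires $\Omega(2^{n/2})$ queries.
2. Relative to an oracle, postBQP_FP differs from AWPP.

Part 2 shows that no relativising argument replaces the class in Theorem 1 by AWPP. The equality of these classes was left open in [10].

**Borrowed ideas.** Postselection with input-independent probability also arises for indefinite causal structures [11]. In that setting Shmueli [12] obtains permutation inversion and uses Valiant–Vazirani as we do in Corollary 2(3). Starting a machine at a superposition of times is adapted from the transducers of [13]. We also use oblivious amplitude amplification [14]. The removal of $\omega$ in Section 4 is in the spirit of catalytic embeddings [15].

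## 2. The model

Systems are finite, and amplitudes are algebraic constants. Types are built from qubits, unary numerals, pairs and lists. These are the types that [1] compiles to circuits.

A *monomial* is a term without sums or scalars. A *value* is a ground monomial made of constructors. Its *shape* $\mathrm{sh}(v)$ is obtained by replacing each ket $|0\rangle$ or $|1\rangle$ by a placeholder $\bullet$. We identify bit strings with lists of kets.

All symbols are multilinear, so each rule can be written

$$f(\bar p)\to\sum_i\alpha_ir_i$$

with distinct monomials $r_i$ and nonzero $\alpha_i$. Left-hand sides are linear constructor patterns and do not overlap.

One rewrite step is the linear map $\Phi$ that rewrites the leftmost innermost call of each ground monomial and fixes normal forms. The system *computes $V_n$ in $T$ steps* if $\Phi^T\mathtt{main}(x)=V_n|x\rangle$ for all $x\in\{0,1\}^n$. It *decides* $L$ if its output is a unit superposition of qubit lists whose last bit, when measured, equals $L(x)$ with probability at least $2/3$.

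A *path* chooses one summand at each step. Its *weight* is the product of the chosen coefficients. The coefficient of a value $w$ in $\Phi^t\mathtt{main}(x)$ is the total weight of the paths of length at most $t$ that end in $w$.

A system is a *QTRS* if it is well typed and satisfies the following conditions.

- **Linearity.** Each variable of quantum type in a left-hand side occurs exactly once in each $r_i$. Values of the other types contain no kets.
- **Orthogonality.** Each superposition written in a rule has a unit coefficient vector, and its terms evaluate to orthogonal vectors under every substitution.
- **Isometry.** Each function symbol terminates and acts isometrically on the span of the arguments of each shape.

As in the worked example of [1, Appendix A], orthogonality is tested among inputs of one shape. Testing it across shapes would exclude even a rotation of the head of a list, which [1] uses.

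A *gate* is a symbol whose right-hand sides are all combinations of values. A symbol is *structure preserving* if its output has a single shape, determined by the input shape.

The fragment $\mathcal F$, called $\mathtt{QTRS}(Poly)$ in [1], consists of the QTRS with a polynomial-time main symbol on qubit lists such that:

- Every symbol is structure preserving.
- Every non-gate symbol *quantum controls*. This means that its rules for one shape differ on the left only in some kets, and their right-hand sides consist of a common constructor context holding those kets and arbitrary further terms.
- There is no mutual recursion, and the rules for one shape contain at most one distinct recursive call.

The second condition is automatic for a shape to which only one rule applies.

### Erasure and shapes

Let $f$ be a non-gate symbol. A *branch* of $(f,s)$ is a rule that matches some argument of shape $s$, together with one of its summands. Two branches *clash* if their monomials carry opposite kets at a position reached from the root through constructors only.

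Let $d_f\ge1$ be the largest number of pairwise non-clashing branches for one shape. Let $\nu_f$ be the maximum of $1$ and the quantities $\sum_i|\alpha_i|^2$ over the rules of $f$. Define

$$c_f=\lceil\log_2(d_f\nu_f)\rceil .$$

For gates, put $d_f=\nu_f=1$ and $c_f=0$. The *erasure* of a path is the sum of $c_f$ over the symbols rewritten at its steps. A system is *erasure-free* if every $c_f$ is $0$.

For example, a symbol that quantum controls and has monomial right-hand sides has $c_f=0$. A symbol defined by $f(x)\to(g(x)+h(x))/\sqrt2$ has $c_f=1$.

A system has *computable shapes* if there are polynomial-time functions $\mathrm{out}_f$ such that every path from $f(\bar v)$ to a value ends in the shape $\mathrm{out}_f(\mathrm{sh}\,\bar v)$.

**Lemma 6.** The terms on a path of length $t$ from $f(\bar v)$ have size $\mathrm{poly}(|\bar v|+t)$.

*Proof.* Each step increases the depth and the number of function symbols by at most a constant. Hence polynomially many nodes are function symbols or lie above one. The subterms attached to these nodes are values. By induction on the type, a value of depth $D$ has size $D^{O(1)}$. ∎

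## 3. Doubling a probability with one recursive call

Let $\mathcal G$ be the gate set consisting of adjacent swaps and the gates $\mathsf X,\mathsf H,\mathsf T$ with any number of controls. We first express ordinary circuits.

**Lemma 7.** Suppose a polynomial-time algorithm maps $(1^j,1^m)$ to a unary number $a$ and a $\mathcal G$-circuit $U$ on $a+m$ qubits. Then there is an erasure-free QTRS in which $\mathtt{run}(j,l)$ evaluates to $U(|0^a\rangle\otimes l)$, where $m$ is the length of $l$. It satisfies the three conditions defining $\mathcal F$, has computable shapes, and has paths of polynomial length.

*Proof.* Let $\mathtt{anc}(j,m)$ and $\mathtt{code}(j,m)$ return $a$ and a list of instructions for $U$. These symbols are purely classical. A Turing machine with a unary clock is a single tail-recursive symbol, and the clock is computed by the usual recursions for addition and multiplication. Default rules make all these symbols total.

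Add the following rules, where `G` ranges over the three one-qubit gates, each defined by its action on kets.

```
run(j,l)         → run1(j, len(l))
run1(j,(m,l))    → exec(code(j,m), pad(anc(j,m), l))
len([])          → (0,[])     len(q::l)          → inc(q, len(l))
inc(q,(m,l))     → (S m, q::l)
pad(0,l)         → l          pad(S a,l)         → |0>::pad(a,l)
exec([],l)       → l          exec(p::P,l)       → exec(P, op(p,l))
op([],l)         → l          op(c::p,[])        → []
op(G::p,q::l)    → G(q)::l    op(skip::p,q::l)   → q::op(p,l)
op(ctl::p,|0>::l)→ |0>::l     op(ctl::p,|1>::l)  → |1>::op(p,l)
op(sw::p,q::[])  → q::[]      op(sw::p,q::q'::l) → q'::q::l
```

The instruction letters are the numerals $0,\dots,4$, with `sw` matching all larger numerals.

For every $p$, the map $\mathtt{op}(p,\cdot)$ is unitary on lists of each length. These maps generate $\mathcal G$, since swaps can move the controls in front of the target. Every other symbol composes such maps, rearranges its arguments, or adds zero qubits. So every symbol is a structure-preserving isometry, with an output shape computable in polynomial time.

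Outside the gates, the only two rules that share a shape are those for `ctl`. They clash and they quantum control. The remaining claims are visible from the rules. ∎

A *subcube projector* fixes the values of some qubits.

**Proposition 8.** Let $U_n$ be a polynomial-time uniform family of $\mathcal G$-circuits, with uniformly given subcube projectors $\Pi_n$. Suppose

$$\Pi_nU_n(|0^a\rangle\otimes I)=2^{-k/2}V_n,$$

where $V_n$ is an isometry and the integer $k=k(n)\ge0$ is computable in unary in polynomial time. Then a system in $\mathcal F$ computes $|0\cdots0\rangle\otimes V_n$. It has amplitudes in $\mathbb Z[\omega,\frac12]$, computable shapes, and erasure $k+2$.

*Proof.* We add two copies of a state so that the wanted component interferes constructively. To make the copies exactly orthogonal, a second component of the same norm is made to interfere destructively. A supply of such components is prepared at the start.

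**The initial state.** Add a qubit $c$ and a $k$-qubit register $z$. Define the isometry

$$Y_0=\frac{|0\rangle_c|0^k\rangle_z+|1\rangle_c|+\rangle_z^{\otimes k}}{\sqrt2}\otimes U_n(|0^a\rangle\otimes I).$$

Pad it with leading zero qubits so that its output length is a strictly increasing polynomial $L(n)$.

Let $P$ be the product of $\Pi_n$ with the projector onto $c=0$. For $0\le j<k$, let $Q_j$ project onto the strings where $c=1$ and $z$ begins with $0^{k-j-1}1$. These are mutually orthogonal subcube projectors, and

$$PY_0=2^{-(k+1)/2}|0\cdots0\rangle\otimes V_n,\qquad Y_0^\dagger Q_jY_0=2^{j-k-1}I. \tag{1}$$

Put $Q_k=I-P$. Put $P_j=P$ for $j\le k$, and $P_j=Q_j=0$ for $j>k$. Write $E_j=I-P_j-Q_j$. All these projectors ignore any qubits prepended later.

**The recursion.** Define

$$B_j=|0\rangle\otimes(P_j-Q_j)+|1\rangle\otimes E_j,$$

$$Y_{j+1}=\frac{|0\rangle\otimes Y_j+B_jY_j}{\sqrt2}=\sqrt2\,|0\rangle\otimes P_jY_j+|+\rangle\otimes E_jY_j. \tag{2}$$

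Each $B_j$ is an isometry, and

$$(|0\rangle\otimes Y_j)^\dagger B_jY_j=Y_j^\dagger(P_j-Q_j)Y_j. \tag{3}$$

We claim that, for $j\le k$, the map $Y_j$ is an isometry with

$$PY_j=2^{(j-k-1)/2}|0\cdots0\rangle\otimes V_n,\qquad Y_j^\dagger Q_iY_j=2^{i-k-1}I\quad(j\le i<k). \tag{4}$$

For $j=0$, this is (1). Suppose it holds for some $j<k$. Then $Y_j^\dagger PY_j$ and $Y_j^\dagger Q_jY_j$ both equal $2^{j-k-1}I$. So (3) vanishes and $Y_{j+1}$ is an isometry. By (2),

$$PY_{j+1}=\sqrt2\,|0\rangle\otimes PY_j,\qquad Q_iY_{j+1}=|+\rangle\otimes Q_iY_j\quad(j<i<k).$$

This proves the claim.

At $j=k$, we have $Y_k^\dagger PY_k=\frac12I=Y_k^\dagger Q_kY_k$, so (3) vanishes again. Since $E_k=0$,

$$Y_{k+1}=|0\cdots0\rangle\otimes V_n.$$

For $j>k$, (3) vanishes trivially. Thus for *every* $j$, the two summands defining $Y_{j+1}$ are isometries with orthogonal ranges.

**The rewrite system.** The map $B_j$ prepends a zero qubit, flips it according to at most two subcube conditions, and applies a sign on a subcube. For $j=k$ it also needs the global sign $-I=(\mathsf{XT}^4)^2$. So it has a uniform $\mathcal G$-circuit. Its input length is $j+L(n)$, which together with $j$ determines $n$.

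Lemma 7 therefore gives symbols $\mathtt{start}(l)$ for $Y_0$ and $\mathtt B(j,l)$ for $B_j$. On lengths not of the form $j+L(n)$, let $\mathtt B$ just prepend a zero. Add a classical symbol for $k(n)$ and the rules

```
amp(0,l)     → start(l)
amp(S j,l)   → (1/√2)·(|0>::amp(j,l)) + (1/√2)·B(j, amp(j,l))
main(l)      → main1(len(l))
main1((n,l)) → amp(S(k(n)), l)
```

Then $\mathtt{amp}(j,\cdot)$ computes $Y_j$. The superposition is well typed because (3) vanishes as an operator, for all $j$ and all lengths. All the new symbols are structure-preserving isometries with computable shapes.

Each new symbol has one rule per shape, so it quantum controls. There is no mutual recursion, and the only new recursive call is $\mathtt{amp}(j,l)$.

Every path from $\mathtt{main}$ rewrites $\mathtt{amp}$ exactly $k+2$ times and executes at most $k+2$ polynomial-size circuits. So the system is in $\mathcal F$. Finally, $c_{\mathtt{amp}}=1$ and all other costs are zero. ∎

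## 4. Proofs of Theorem 1 and Corollary 2

We use the standard facts that GapP contains FP and is closed under subtraction, exponential sums and polynomial products [16].

### Isometries

Suppose a system computes $V_n$ in polynomially many steps $T$. Choose $c$ with $2^c\alpha\in\mathbb Z[\omega]$ for every coefficient $\alpha$ in its rules.

By Lemma 6, we can follow a path of length at most $T$ in polynomial time. We can test whether it ends in $y$, and compute the four integer coordinates of $2^{cT}$ times its weight. Summing over paths shows that $V_n$ is a GapP family.

This direction uses neither orthogonality nor the isometry condition. It also holds for arbitrary constructors if values are stored with sharing, because a step then adds only a constant number of nodes.

Conversely, let $V_n$ be a GapP family of isometries. Write

$$\langle y|V_n|x\rangle=2^{-p}\sum_{z\in\{0,1\}^q}\varphi(x,y,z),$$

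where $q$ is a polynomial and $\varphi\in\{0,1,\omega,\dots,\omega^7\}$ is computable in polynomial time. On input $|x\rangle$, let $U_n$ do the following.

1. Apply Hadamards to fresh registers $y$ and $z$.
2. Compute $\varphi$ reversibly. Raise a flag if it is zero, and otherwise apply it as a phase. Uncompute the workspace.
3. Apply Hadamards to $x$ and $z$, and move $y$ to the end.

Let $\Pi_n$ require every qubit outside $y$ to be zero. The remaining amplitude of $y$ is

$$2^{-(m+q)/2}\,2^{-(n+q)/2}\sum_z\varphi(x,y,z)=2^{-k/2}\langle y|V_n|x\rangle,$$

where $k=n+m+2q-2p$. We have $k\ge0$ because $\|\Pi_nU_n\|\le1=\|V_n\|$. Proposition 8 completes part 1.

### Languages

Let $L$ be in postBQP_FP. By [10], we may assume that the postselection probability is $2^{-q(n)}$. Run the circuit on a copy of $x$, and place its answer qubit last. The postselected vectors for different $x$ are orthogonal and have squared norm $2^{-q(n)}$. So Proposition 8 applies, and the resulting system decides $L$.

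Conversely, suppose a system decides $L$ in polynomial time. By the path sum above, its output is a unit vector with entries

$$a_y=2^{-p}\sum_{r=0}^3g_r(x,y)\,\omega^r,\qquad g_r\in\mathrm{GapP},$$

where $y$ is a fixed-length encoding of the output list. A fixed tensor power has the same form. Taking a majority vote, we may therefore assume that $y$ determines the right answer with probability at least $9/10$.

It remains to remove $\omega$ while keeping the norm exactly $1$. Let $a'_y$ be the image of $a_y$ under the automorphism $\omega\mapsto-\omega$. This automorphism commutes with complex conjugation, so $\sum_y|a'_y|^2=1$. Define GapP functions $h_r$ by

$$2^p(1+\omega+\omega^2+\omega^3)\,a_y=\sum_{r=0}^3h_r(x,y)\,\omega^r,$$

and put $b_{y,r}=h_r(x,y)/2^{p+1}$.

The sum $\sum_rh_r^2$ is the mean of $|\sum_rh_r\zeta^r|^2$ over the four roots of $\zeta^4=-1$. Also, $|1+\zeta+\zeta^2+\zeta^3|^2$ equals $4+2\sqrt2$ at $\omega,\bar\omega$, and $4-2\sqrt2$ at the other two roots. Hence

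$$\sum_rb_{y,r}^2=\lambda|a_y|^2+(1-\lambda)|a'_y|^2,\qquad\lambda=\frac{2+\sqrt2}4 .$$

So $b$ is a unit vector, and measuring it gives the right answer with probability at least $0.9\lambda>2/3$.

Apply the three-step circuit to $b$, with $(y,r)$ in place of $y$, but neither transform nor postselect the register $x$. Now $\varphi\in\{0,\pm1\}$, so Hadamard, Toffoli and NOT gates suffice. The postselected vector is $b$ times a power of $1/\sqrt2$ depending only on $n$. Thus $L$ is in postBQP_FP. ∎

### Proof of Corollary 2

By definition, $L\in\mathrm{SPP}$ when its characteristic function is in GapP. Then $|x\rangle\mapsto|x,L(x)\rangle$ is a GapP family of isometries. SPP contains UP [16] and graph isomorphism [17]. For a permutation $\pi$, the entry $\langle y|\pi^{-1}|x\rangle$ is the indicator of $\pi(y)=x$, which is in FP. This proves part 1.

For part 2, the output of the system for $L$ is the basis state $|0\cdots0,x,L(x)\rangle$. The characterisation in [1] would put this string function in FBQP.

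For part 3, let $F$ be a formula in $k$ variables with exactly one satisfying assignment. Prepare the uniform superposition of assignments, and evaluate $F$ into a flag. The flag is set with probability exactly $2^{-k}$. Proposition 8 gives a system $R_F\in\mathcal F$ that outputs the assignment alongside its untouched input.

The formula enters $R_F$ only as a constant argument of the classical symbols. So $R_F$, and a step bound for $n=1$, can be written down in time polynomial in $|F|$. For an arbitrary formula, run the compiler with a clock, run the circuit it returns, and check the resulting assignment. This solves unique satisfiability in quantum polynomial time. The randomised reduction of Valiant and Vazirani [18] then gives $\mathrm{NP}\subseteq\mathrm{BQP}$. ∎

## 5. Compiling arbitrary recursion

Call $A$ a *block* of a circuit $U$ if

$$A=(\langle0\cdots0|\otimes I)\,U\,(|0\cdots0\rangle\otimes I).$$

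The numbers of ancillas on the two sides may differ. A product of blocks is a block of the composed circuit, using fresh ancillas for each factor.

**Lemma 9.** Let $W$ be a matrix indexed by $N$-bit strings, with entries from a fixed finite set. Join a source $u$ to a target $v$ when $W_{vu}\ne0$. Suppose that in this bipartite graph:

- the neighbours of any vertex, and the corresponding entries, are computable in polynomial time;
- every component has bounded size, and its matrix has norm at most $1$.

Then $W$ is a block of a uniformly constructible circuit of size $\mathrm{poly}(N)$.

*Proof.* Let $\pi$ be a partial injection such that $\pi$, its inverse and its domain are computable in polynomial time. Then $\pi$ is a block, by Bennett's method [19]: compute $\pi(u)$, raise a flag if it is undefined, and erase $u$ using $\pi^{-1}$.

Name each component that has an edge by its least source. The map from a source to the pair (name, rank among the component's sources) is such an injection. So is the map from (name, rank among targets) to a target.

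Between these two maps, apply the component's matrix $M$ to the rank, controlled by the name. After padding with zeros, $M$ is a block of the unitary

$$\begin{pmatrix}M&\sqrt{I-MM^\dagger}\\ \sqrt{I-M^\dagger M}&-M^\dagger\end{pmatrix}.$$

Only finitely many such unitaries occur. ∎

**Lemma 10 (oblivious amplification [14]).** Suppose $aV$ is a block of $U$, where $V$ is an isometry and $a>0$ is known. Then $|0\rangle|\psi\rangle\mapsto|0\rangle V|\psi\rangle$ is implemented exactly with $O(1/a)$ uses of $U$, $U^\dagger$, one-qubit rotations, and reflections about zero ancillas.

*Proof.* Using one extra qubit, lower $a$ to $\sin\theta$, where $\theta=\pi/(4r+2)$ and $r=O(1/a)$. For a unit vector $\psi$, put $\phi=U|0\rangle|\psi\rangle$ and $g=|0\rangle V|\psi\rangle$. Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ project onto zero input and output ancillas.

Then $\Pi_{\rm out}\phi=(\sin\theta)g$. Since $V^\dagger V=I$, also $U\Pi_{\rm in}U^\dagger g=(\sin\theta)\phi$. The reflections associated with $\Pi_{\rm out}$ and $U\Pi_{\rm in}U^\dagger$ therefore preserve the plane spanned by $g$ and $\phi$. In that plane, $r$ Grover iterations take $\phi$ to $g$. ∎

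### Proof of Theorem 3

We build a stack machine whose transition matrix satisfies Lemma 9. We then make runs of different lengths and erasures interfere with the correct weights. Only paths of length at most $2T$ will be used, so we may assume $k=O(T)$.

**Step 1: configurations.** A *template* is a ground monomial that may contain $\bullet$. An *instance* replaces each $\bullet$ by a ket.

Fix a branch $\beta$ of $(f,s)$ with monomial $r$. The shape $s$ determines the shape of each variable in the rule. Substitute these shapes into $r$ to obtain a template $\theta_0$. Obtain $\theta_{i+1}$ from $\theta_i$ by replacing its leftmost innermost call $g(\bar u)$ with $\mathrm{out}_g(\mathrm{sh}\,\bar u)$.

After a bounded number $\ell$ of replacements, no call remains. All the templates are thus computable in polynomial time from $(f,s,\beta)$. For a gate, use one formal branch, with $\ell=0$ and $\theta_0=\mathrm{out}_f(s)$.

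A *frame* is a tuple $(f,s,\beta,i,u)$ in which $u$ is an instance of $\theta_i$. We call $i$ its *stage*. A *suspended* frame has the next call of $u$ cut out.

A *configuration* consists of a stack of frames and a counter $e\in\{0,\dots,k\}$, subject to these conditions.

- All frames but the top one are suspended.
- Each frame above the bottom has the symbol and argument shape of the call cut out below it.
- The bottom frame is a dummy, with $\theta_0=\mathtt{main}(\bullet^n)$ and $\theta_1$ the output shape.

Validity of a configuration is decidable in polynomial time. The bottom frame alone is *initial* at stage $0$ with $e=0$, and *final* at stage $1$.

**Step 2: transitions.** There are two kinds.

- *Call.* The top frame has a next call $g(\bar v)$. Cut it out. For each summand $\alpha r$ of the matching rule, with matching substitution $\sigma$ and branch $\beta$, there is a transition that pushes $(g,\mathrm{sh}\,\bar v,\beta,0,r\sigma)$. Its amplitude is $\alpha/\sqrt{\nu_g}$.
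- *Return.* The top frame is not the bottom one, has symbol $g$, and holds a value. Pop it, put the value in the hole below, advance that frame's stage, and add $c_g$ to $e$. The amplitude is $\sqrt{\nu_g2^{-c_g}}$.

Keep only configurations that can be encoded in $N=\mathrm{poly}(n+T)$ bits. By Lemma 6, we can choose $N$ to cover everything reachable from an initial configuration in $4T$ transitions. Drop transitions whose target is not a retained configuration. Let $W$ be the resulting transition matrix.

On a run from an initial configuration, the shape hypothesis ensures that every returned value fits the next template. Each rewrite step contributes one call and one return. For $t\le2T$, we therefore have the following correspondence.

> (∗) Paths from $\mathtt{main}(x)$ to a value $w$, of length $t$, weight $\alpha$ and erasure $e$, correspond bijectively to runs of $2t$ transitions from the initial configuration $x$ to the final configuration $(w,e)$, of amplitude $2^{-e/2}\alpha$.

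**Step 3: $W$ satisfies Lemma 9.** No source has both calls and returns. A target whose top frame is at stage $0$ can only come from a call, and any other target only from a return. There are three kinds of component.

*Call of a non-gate symbol.* The target determines the source. Indeed, its branch gives the rule and the summand. By linearity, all quantum variables can be read from $r\sigma$. The other variables can be read from the stored shape. So the component is one column, of squared norm at most $\sum_i|\alpha_i|^2/\nu_g\le1$.

*Call of a gate.* By linearity, a gate's rules have no quantum variables, so its argument contains boundedly many kets. The sources of a component differ only in these kets. The component's matrix is a submatrix of the gate's isometry for that shape.

*Return.* Each source has at most one target. Suppose the target's top frame is at stage $i>0$. Then $\theta_{i-1}$ gives the symbol $g$, the argument shape and the position of the call just completed. Its result $w$ is at that position. So the source is determined by the branch of the popped frame.

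The value $w$ must be an instance of that branch's last template. The last templates of clashing branches have no common instance, so there are at most $d_g$ sources. The component is one row, of squared norm at most $d_g\nu_g2^{-c_g}\le1$.

These descriptions also compute all neighbours in polynomial time.

**Step 4: exact synchronisation.** Put $\tau=2T$. Before each initial configuration $x$, add a chain of waiting states

$$(x,-\tau+1)\to\dots\to(x,-1)\to(x,0)=x.$$

After each final configuration, add a chain of finished states

$$(w,e)=(w,e,0)\to(w,e,1)\to\dots\to(w,e,2\tau).$$

All new amplitudes are $1$. Initial configurations had no predecessors and final ones had no successors. So the new components are single edges, and Lemma 9 still applies.

Now compose three maps.

1. Send $|x\rangle$ to $\tau^{-1/2}\sum_{j=0}^{\tau-1}|x,-j\rangle$.
2. Apply $W^{2\tau}$.
3. Project onto finished states $(w,e,h)$. Take the inner product of the $h$-register with the uniform unit vector on $\{0,\dots,2\tau\}$, and of the $e$-register with the unit vector
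$$(2^{k+1}-1)^{-1/2}\sum_{e=0}^k2^{e/2}|e\rangle .$$

The composite is a block of a circuit of size $\mathrm{poly}(n+T)$, which uses the circuit for $W$ exactly $4T$ times.

Fix a delay $j$. By (∗), the finished runs correspond to the paths to values of length at most $t_j=\lfloor\tau-j/2\rfloor$. A path of weight $\alpha$ contributes

$$\frac{\alpha}{\sqrt{\tau(2\tau+1)(2^{k+1}-1)}},$$

whatever its length and erasure.

Since $t_j\ge T$, these weighted paths sum to $\Phi^{t_j}\mathtt{main}(x)=V|x\rangle$. This remains true when termination in $T$ steps depends on cancellation between longer paths.

Summing over the $\tau$ delays shows that the composite is exactly $aV$, where

$$a^2=\frac{\tau}{(2\tau+1)(2^{k+1}-1)}\ge\frac1{6\cdot2^k}.$$

Lemma 10 now gives the exact circuit, with $O(2^{k/2}T)$ uses of the circuit for $W$ and its inverse. All gate parameters are efficiently approximable, so the Solovay–Kitaev theorem gives the statement for a fixed gate set. ∎

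### Proof of Corollary 4

Let $\mathrm{out}_f$ be the shape function given by structure preservation. We show that every maximal path from $f(\bar v)$ ends in a value of shape $\mathrm{out}_f(\mathrm{sh}\,\bar v)$. The proof is by induction on the length of the longest such path.

The claim is immediate for gates. Otherwise, take a summand $r_i\sigma$ of the first step. Its calls are evaluated one after another, and each has a shorter longest path. By induction, all maximal paths from $r_i\sigma$ end in values of one shape $s_i$.

The summand evaluates to a nonzero vector, since its calls are isometries. Different summands clash, so their results have disjoint supports and cannot cancel. Hence $s_i=\mathrm{out}_f(\mathrm{sh}\,\bar v)$.

We can therefore compute $\mathrm{out}_f(s)$ by filling $s$ with zeros and following any path. This takes polynomial time by Lemma 6. Now apply Theorem 3 with $k=0$. The converse is Lemma 7. ∎

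A monotone additive interpretation compatible with the rules decreases at every step of every path, and is polynomially bounded on $f(\bar v)$. It therefore certifies the hypothesis on paths.

In particular, the certification method of [1] is sound once non-gate symbols that quantum control are required to have monomial right-hand sides. Its restrictions on recursion can then be dropped.

## 6. Proof of Theorem 5

**Part 1.** For an oracle $A$, add a symbol that in one step multiplies the list $b::u$ by $(-1)^{b\cdot[u\in A]}$. In the machine of Section 5, treat it as an identity rule whose call transition carries this sign. Each use of $W$ costs one query, giving $O(2^{k/2}T)$ queries in all.

Now suppose $A$ contains exactly one string of each length. Add to Lemma 7 an instruction that applies the oracle symbol to the remaining list. A one-query circuit prepares the uniform superposition on $n$ bits and flags the element of $A$, which has probability exactly $2^{-n}$.

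Proposition 8 gives one fixed system that is well typed for every such $A$. It outputs the element with certainty, in polynomial time and with erasure $n+2$. Any quantum algorithm that finds this element with constant probability needs $\Omega(2^{n/2})$ queries [20].

**Part 2.** We construct $A$ so that, for each $n$, its number of strings of length $2n$ is either at most $2^n/3$ or exactly $2^n$. Let $L$ contain $1^n$ in the second case.

The count is a GapP function relative to $A$. Divided by $2^n$, it lies in $[0,\frac13]$ in the first case and equals $1$ in the second. So $L\in\mathrm{AWPP}^A$, by Fenner's relativising constant-error characterisation of AWPP [21].

We diagonalise against each pair consisting of a circuit family and an FP function that specifies its postselection probability. Choose a fresh large $n$, and fix the oracle at the other lengths the pair can query, leaving undecided strings out. Let $d=\mathrm{poly}(n)$ bound the queries of both the circuit and the function.

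Run the function with no strings of length $2n$ in $A$, and permanently exclude those it queries. The claimed probability is now a constant $c$, which we may assume positive. By the polynomial method [22], the actual probability is a multilinear polynomial $P(z)$ of degree at most $2d$ in the remaining oracle bits. There are at least $4^n-d$ of these bits.

If $P(z)\ne c$ for some $z$ of Hamming weight at most $2d$, choose that $z$. This keeps the promise and defeats the pair.

Otherwise $P$ is identically $c$, since a multilinear polynomial of degree at most $2d$ is determined by its values at those points. The conditional acceptance probability is then a polynomial of degree at most $2d$ that lies in $[0,1]$ on the whole cube.

If the pair were correct, this polynomial would be at most $1/3$ at zero and at least $2/3$ at every point of weight $2^n$. Group the variables into $\Omega(2^n)$ disjoint blocks of size $2^n$. Identify the variables in each block, and set the rest to zero.

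The resulting polynomial is bounded, is at most $1/3$ at zero, and is at least $2/3$ at every point of weight one. The Nisan–Szegedy bound [23] gives $d=\Omega(2^{n/2})$, a contradiction. So some $z$ that keeps the promise defeats the pair. Fix it and proceed to the next pair. ∎
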